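\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Reg}{\mathsf{Reg}}

\title{Low-Regret Bandit Algorithms with Strategic Arms:\\ A Short Proof of Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the bandit problem in which each of $K$ arms privately receives a reward and decides how much of it to give to the principal. Braverman, Mao, Schneider and Weinberg proved that if the principal has regret at most $\delta$ with high probability over $T$ rounds, then on suitable instances the arms have an $O(\sqrt{KT\delta})$-Nash equilibrium with revenue $O(\sqrt{KT\delta})$, even when they cannot see each other's payments.
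\begin{itemize}
\item We prove this theorem in under a page, using a different equilibrium. The best arm pays a small fraction of its value and threatens a price war, and all other arms pay nothing. The proof uses no martingales and no concentration inequalities.
\item The same proof gives more. It covers all reward distributions and all $K$, it improves both bounds to $O(\sqrt{T\delta})$, and the arms need to know nothing about the principal's algorithm beyond its regret bound.
\end{itemize}
\end{abstract}

\section{Introduction}

A regret bound compares a learner's reward with what the best arm had on offer. When the arms are contractors or sellers, they choose those offers themselves, and they would like all of them to be small. One might hope that a learner who moves toward the better offers would make the arms compete.

Braverman, Mao, Schneider and Weinberg \cite{BMSW17} showed that this hope can fail for every low-regret algorithm. In their model a \emph{principal} pulls one of $K$ arms in each of $T$ rounds. The pulled arm draws a private value, pays part of it to the principal, and keeps the rest. Their main theorem concerns the \emph{tacit} observational model, in which pulls are public and payments are not. This paper gives a short proof of that theorem.

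\subsection{Our results}

\subsubsection{One threatening arm is enough}

Here is the statement to be proved. Definitions are in Section~\ref{sec:prelim}, and theorem numbers in \cite{BMSW17} refer to the arXiv version.

\begin{theorem}[Theorem 3.4 of \cite{BMSW17}]\label{thm:original}
Suppose $K\le T^{1/3}/\log T$, $\rho\le T^{-2}$ and $\delta\ge\sqrt{T\log T}$. For every $(\rho,\delta)$-low regret algorithm with $K$ arms, some choice of distributions $D_1,\dots,D_K$ admits an $O(\sqrt{KT\delta})$-Nash equilibrium of the tacit model in which the principal's revenue is $O(\sqrt{KT\delta})$.
\end{theorem}

The force of the theorem lies in the range of instances its proof covers. These are all distributions supported on $[\sqrt{K\delta/T},1]$ whose two largest means satisfy $\mu_1-\mu_2\le\mu_1/K$. Our proof covers every instance.

\begin{theorem}[informal restatement of Theorem~\ref{thm:main}]
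Suppose $\rho\le T^{-2}$ and $\delta\ge1$. For every $(\rho,\delta)$-low regret algorithm, every number of arms and every choice of distributions, the tacit model has an $O(\sqrt{T\delta})$-Nash equilibrium in which the principal's revenue is $O(\sqrt{T\delta})$.
\end{theorem}

The original equilibrium is a cartel that divides the pulls evenly. Each arm computes the probability $p_{i,t}$ that it will be pulled next and offers an amount proportional to $1-p_{i,t}$. Most of the work goes into showing that the division stays even. This takes a submartingale to bound the regrets from below, a martingale for each pair of arms to relate regrets to pull counts, two applications of Azuma's inequality, and union bounds over rounds and pairs.

Our observation is that the market need not be divided. Take the example from \cite{BMSW17} of two arms with values $1$ and $0.8$. Arm 1 could win nearly every pull by always paying a little more than $0.8$, but it is enough to \emph{threaten} to outbid. Let arm 2 pay nothing. Let arm 1 pay a tiny amount $\theta$, switching to its full value once it has lost more than $\delta/\theta$ pulls. Every lost pull costs the principal at least $\theta$ in regret, so the threat is almost never carried out. Arm 1 then keeps nearly all it could ever earn. Arm 2 gains little by competing: it can take about $\delta/\theta$ pulls before the switch, and whatever it keeps after the switch adds to the principal's regret. The general proof follows this example step by step.

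\subsubsection{Dividing the market}

An even split is not part of Theorem~\ref{thm:original}, but it is of interest in itself, and \cite{BMSW17} asks whether $K$ arms can sustain other splits. Theorem~\ref{thm:shares} shows that when values are at least $\sqrt{\delta/T}$, they can sustain any shares $q_1,\dots,q_K$ with $q_1\mu_1\ge\mu_1-\mu_2$. This is a separate result, and the proof of the main theorem does not use it.

\subsection{Related work}

The closest work is \cite{BMSW17}. We keep three of its ideas: small payments that influence the principal, punishment by paying one's full value, and charging a deviator's later profit to the principal's regret. Ben Yahmed, Calauz\`enes and Perchet \cite{BCP24a} adapt the even-split construction to arms that communicate over a network. They retain the offers based on pull probabilities, the condition $\mu_1-\mu_2\le\mu_1/K$ and the bound $O(\sqrt{KT\delta})$. We know of no earlier proof that avoids the even split. Mechanisms that do earn linear revenue are given in \cite{BMSW17,BCP24b}.

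It is well known that a small strict advantage makes a no-regret learner play a chosen action almost always. Deng, Schneider and Sivan \cite{DSS19} use this to secure the Stackelberg value, and Zhang et al.\ \cite{Zhang23} study steering learners by payments. A monopolist who deters entry by threatening a price war is the familiar Nash equilibrium of the chain store game \cite{Selten78}. Our contribution is to see that these ideas together give Theorem~\ref{thm:original}, although the monopolist never observes a rival's payment. The squared-distance calculation behind Theorem~\ref{thm:shares} is the one used in Blackwell's approachability theorem \cite{Blackwell56}.

\subsection{Open Problems and Future Directions}

As in \cite{BMSW17}, the solution concept here is approximate Nash equilibrium, which does not require threats to be credible. Does the conclusion hold for all distributions if the strategies must be approximately optimal after every history? We also do not know whether $\sqrt{T\delta}$ is the best possible common bound on the revenue and the equilibrium error.

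\section{Preliminaries}\label{sec:prelim}

\subsection{Classic Multi-Armed Bandits}

In round $t=1,\dots,T$, an adversary chooses rewards $w_{1,t},\dots,w_{K,t}\in[0,1]$. It may randomize and may adapt to earlier rounds. Simultaneously the principal's algorithm $M$ chooses an arm $I_t$, and then receives $w_{I_t,t}$. Write
\[
\Rev=\sum_{t=1}^T w_{I_t,t},\qquad R_i=\sum_{t=1}^T\bigl(w_{i,t}-w_{I_t,t}\bigr),\qquad \Reg=\max_i R_i .
\]

\begin{definition}[$(\rho,\delta)$-Low Regret Algorithm]
$M$ is $(\rho,\delta)$-low regret if $\Pr[\Reg\le\delta]\ge1-\rho$ against every adversary.
\end{definition}

Since $\Reg\le T$ always, we may assume $\delta\le T$, and each arm $i$ satisfies
\begin{equation}\label{eq:regret}
\Pr[R_i\le\delta]\ge1-\rho,\qquad \E[R_i]\le\delta+\rho T .
\end{equation}

\subsection{Strategic Multi-Armed Bandits}

Arm $i$ has a distribution $D_i$ on $[0,1]$ with mean $\mu_i$. The arms know these distributions, and we number them so that $\mu_1\ge\dots\ge\mu_K$. In round $t$, arm $i$ has a fresh private value $v_{i,t}\sim D_i$, independent of the earlier rounds and of $I_t$.\footnote{If an arm sees its value only when pulled, let it sample $v_{i,t}$ from $D_i$ by itself in the other rounds. The joint law is unchanged, so this convention gives the arms no extra power. See also Remark~\ref{rem:pure}.} Its strategy specifies an \emph{offer} $w_{i,t}$, the amount it pays if pulled. In the tacit model, the only thing it observes about the other arms is the sequence of past pulls.

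The \emph{restricted payment} model requires $0\le w_{i,t}\le v_{i,t}$, and the \emph{unrestricted} model allows any offer in $[0,1]$. Our strategies obey the restriction and we allow deviations to ignore it, so the results hold in both models. The utility of arm $i$ under a strategy profile $S$ is
\[
u_i(S)=\E\Bigl[\sum_{t=1}^T(v_{i,t}-w_{i,t})\1_{I_t=i}\Bigr].
\]

\begin{definition}[$\varepsilon$-Nash Equilibrium]
A profile $S$ is an $\varepsilon$-Nash equilibrium if $u_i(S_i',S_{-i})\le u_i(S)+\varepsilon$ for every arm $i$ and every strategy $S_i'$.
\end{definition}

An adversary can simulate the arms and use their offers as rewards. Hence \eqref{eq:regret} holds under every strategy profile.

\section{Negative Results}

\subsection{Tacit Observational Model}

The following theorem contains Theorem~\ref{thm:original}, whose hypotheses give $\rho T\le1$.

\begin{theorem}\label{thm:main}
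Let $M$ be $(\rho,\delta)$-low regret, with $0<\delta\le T$. For any $K$ and any distributions $D_1,\dots,D_K$ on $[0,1]$, the tacit model has a $(2\sqrt{T\delta}+\rho T+1)$-Nash equilibrium in which $\Rev\le\sqrt{T\delta}$ with probability at least $1-\rho$. In particular, $\E[\Rev]\le\sqrt{T\delta}+\rho T$.
\end{theorem}

\begin{proof}
Put $\theta=\sqrt{\delta/T}$ and $B=\sqrt{T\delta}$, so that $\theta T=\delta/\theta=B$ and $\delta\le B$. Let
\[
L_t=\sum_{s\le t}v_{1,s}\1_{I_s\ne1}
\]
be the value that arm 1 has lost by not being pulled. The profile $S^*$ is:
\begin{enumerate}
\item Arm 1 offers $\theta v_{1,t}$ if $L_{t-1}\le B$, and offers $v_{1,t}$ otherwise.
\item Every other arm always offers $0$.
\end{enumerate}

\emph{The principal earns little.} Under $S^*$ we have $R_1=\sum_t w_{1,t}\1_{I_t\ne1}\ge\theta L_T$. By \eqref{eq:regret}, $L_T\le\delta/\theta=B$ with probability at least $1-\rho$. On this event arm 1 never raises its offer, so $\Rev\le\theta T=B$.

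\medskip
\emph{Arm 1 gains little by deviating.} No strategy gives it more than $\mu_1T$, while
\[
u_1(S^*)=\mu_1T-\E[L_T+\Rev].
\]
The sum $L_T+\Rev$ is at most $2B$ on the event above, and is always at most $T$. So arm 1 gains at most $2B+\rho T$.

\medskip
\emph{Any other arm gains little by deviating.} Let arm $j\ne1$ switch to a strategy $S_j'$. The values in round $t$ are independent of $I_t$, and $\mu_j\le\mu_1$, so $\E[v_{j,t}\1_{I_t=j}]\le\E[v_{1,t}\1_{I_t=j}]$. Therefore
\[
u_j(S_j',S^*_{-j})\le\E\Bigl[\sum_t(v_{1,t}-w_{1,t})\1_{I_t=j}\Bigr]+\E\Bigl[\sum_t(w_{1,t}-w_{j,t})\1_{I_t=j}\Bigr].
\]
In the first sum, term $t$ is at most $L_t-L_{t-1}\le1$, and it vanishes once $L_{t-1}>B$. So this sum is at most $B+1$. The second sum is at most $R_1$, because a round with $I_t\ne j$ contributes either $0$ or $w_{1,t}\ge0$ to $R_1$. By \eqref{eq:regret},
\[
u_j(S_j',S^*_{-j})\le B+1+\delta+\rho T\le 2B+\rho T+1 .
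\]
Since $u_j(S^*)\ge0$, this completes the proof.
\end{proof}

\begin{remark}\label{rem:pure}
If $D_1$ is supported on $[\theta,1]$, as it is in \cite{BMSW17}, arm 1 has a pure strategy that never refers to unpulled values. Let $L_t$ count the rounds $s\le t$ with $I_s\ne1$, and replace the offer $\theta v_{1,t}$ by $\theta$. The only change in the proof is that the formula for $u_1(S^*)$ becomes a lower bound.
\end{remark}

\subsection{Arbitrary Market Shares}

The equilibrium above gives the market to a single arm. The arms can also share it. The only constraint on the shares below reflects an obstacle noted in \cite{BMSW17}: arm 1 can keep about $\mu_1-\mu_2$ per round by outbidding everyone. Let $c_{i,t}$ be the number of pulls of arm $i$ in the first $t$ rounds.

\begin{theorem}\label{thm:shares}
Let $M$ be $(\rho,\delta)$-low regret, with $1\le\delta\le T$ and $K\ge2$, and let each $D_i$ be supported on $[\sqrt{\delta/T},1]$. Let $q$ be a probability vector with $q_1\mu_1\ge\mu_1-\mu_2$. Then the tacit model has a $(14\sqrt{T\delta}+3\rho T)$-Nash equilibrium in which, with probability at least $1-\rho$,
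\[
\Rev\le\sqrt{T\delta}\qquad\text{and}\qquad |c_{i,t}-q_it|\le5\sqrt{T\delta}\ \text{ for all } i,t .
\]
\end{theorem}

The proof is in Appendix~\ref{sec:app}. Taking $q$ uniform recovers the even split of \cite{BMSW17} under the same condition $\mu_1-\mu_2\le\mu_1/K$.

\appendix

\section{Omitted Proofs}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:shares}]
Put $\theta=\sqrt{\delta/T}$ and $B=5\sqrt{T\delta}$. Let $x_t\in\mathbb{R}^K$ have coordinates $x_{i,t}=c_{i,t}-q_it$. Let $\tau$ be the first $t$ at which the Euclidean norm $\|x_t\|$ exceeds $B$, or $T$ if there is no such $t$. Whether $t\le\tau$ is determined by the pulls before round $t$. In the profile $S^*$, arm $i$ plays as follows:
\begin{enumerate}
\item If $t\le\tau$, it offers $\frac{\theta}{2}(1-x_{i,t-1}/B)$, which lies in $[0,\theta]$.
\item If $t>\tau$, it offers $v_{i,t}$.
\end{enumerate}

\emph{The shares are maintained.} Consider the adversary that uses the offers of $S^*$ through round $\tau$ and all-zero rewards afterwards. Play through round $\tau$ has the same law as under $S^*$. The step $d_t=x_t-x_{t-1}$ is a difference of two probability vectors, so $\|d_t\|^2\le2$. For $t\le\tau$,
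\[
\sum_iq_iw_{i,t}-w_{I_t,t}=\frac{\theta}{2B}\langle x_{t-1},d_t\rangle\ge\frac{\|x_t\|^2-\|x_{t-1}\|^2-2}{20T}.
\]
Summing gives $\Reg\ge\sum_iq_iR_i\ge(\|x_\tau\|^2-2T)/(20T)$. If $\|x_\tau\|>B$, this exceeds $(25\delta-2)/20>\delta$. So under $S^*$, with probability at least $1-\rho$, we have $\|x_t\|\le B$ for all $t$, and hence $\Rev\le\theta T$. It follows that every arm $j$ has
\begin{equation}\label{eq:lower}
u_j(S^*)\ge\mu_j\E[c_{j,T}]-\E[\Rev]\ge q_j\mu_jT-B-\theta T-2\rho T .
\end{equation}

\emph{Deviations gain little.} Let arm $j$ switch to $S_j'$, and let $k$ be an arm of largest mean among the others. Then $\mu_i-\mu_k\le q_j\mu_j$ for every $i$. Indeed, the left side can be positive only if $i=j=1$, and that case is the hypothesis on $q$.

Let $P$ be the total that arm $j$ pays through round $\tau$. Its expected utility in those rounds is $\E[\mu_jc_{j,\tau}-P]$, and $c_{j,\tau}\le q_j\tau+B+1$. In a round $t>\tau$ the other arms keep nothing, so arm $j$ keeps exactly
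\[
v_{I_t,t}-w_{I_t,t}=(v_{I_t,t}-v_{k,t})+(w_{k,t}-w_{I_t,t}).
\]
Given $I_1,\dots,I_t$, the first bracket has mean $\mu_{I_t}-\mu_k\le q_j\mu_j$. The sum of the second bracket over $t>\tau$ is at most $R_k+\sum_{t\le\tau}w_{I_t,t}\le R_k+P+\theta T$. Adding the two phases and using \eqref{eq:regret},
\[
u_j(S_j',S^*_{-j})\le q_j\mu_jT+B+1+\delta+\rho T+\theta T .
\]
By \eqref{eq:lower}, the gain is at most $2B+2\theta T+\delta+1+3\rho T\le14\sqrt{T\delta}+3\rho T$.
\end{proof}

\end{document}
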